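\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\tH}{\mathsf H}
\newcommand{\tV}{\mathsf V}
\newcommand{\tO}{\mathsf O}
\newcommand{\ec}{{\rightarrow}}
\newcommand{\nc}{{\uparrow}}
\newcommand{\PSPACE}{\textbf{PSPACE}}

\title{On Predicting Gridlock: Intrinsic Universality of the Biham--Middleton--Levine Traffic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Biham--Middleton--Levine (BML) model is a cellular automaton in which eastbound and northbound cars take turns moving on a square grid, each car advancing when the site ahead is empty. On a torus, some configurations end in gridlock and the others move forever. We prove that deciding which of the two happens is \PSPACE-complete. We also show that the time needed to reach gridlock on the $N\times N$ torus, and the period of an orbit, can both be $2^{\Theta(N^2)}$. These results hold below any prescribed positive density of cars. They rest on a proof that the BML model is intrinsically universal: it simulates every two-dimensional cellular automaton with constant overhead in space and time. The construction uses vacancies travelling along saturated roads as an update schedule for the other cars.
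\end{abstract}

\section{Introduction}

The traffic model introduced by Biham, Middleton and Levine in 1992 \cite{BML} is a standard example of jamming and self-organization in a deterministic system. Each site of a square grid is empty or holds a car facing east or north. The two kinds of cars are updated alternately, and a car advances when the site in front of it is empty. In simulations on a torus, sparse random traffic organizes itself into free flow and dense random traffic ends in gridlock.

Few of these observations have been proved. Angel, Holroyd and Martin \cite{AHM} showed that random configurations of density close to $1$ jam. Austin and Benjamini \cite{AB} showed that fewer than $N/2$ cars on the $N\times N$ torus always reach free flow. Between these regimes the evidence is mostly numerical (see \cite{HBK} for a recent study). D'Souza \cite{DS} discovered intermediate periodic states, whose periods are of the order of the number of cars. Linesch and D'Souza \cite{LD} found that jamming and non-jamming configurations coexist at a single density, and raised the problem of finding the properties that tell them apart. The row and column statistics that they tested do not, and changing a single car can change the outcome. They also could not exclude that the disordered states they observed are very long transients.

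We settle the worst-case form of this problem. Unless $\textbf{P}=\PSPACE$, no property testable in polynomial time separates the configurations that jam from the others. Moreover, transients and periods can be as long as the number of configurations allows, up to a constant factor in the exponent. Hardness and universality are known for other particle systems, such as lattice gases \cite{MN} and specially designed number-conserving automata \cite{Moreira}. For the BML model we know of no earlier hardness result, and of no super-polynomial lower bound on transients or periods.

\paragraph{Detailed framework} The rule has no fixed obstacles, and no car ever turns, appears or disappears. Every part of a machine must therefore be made of moving cars, and any car that delays another can be delayed in return. The construction has four ingredients.
\begin{itemize}
\item A sparse grid of rows and columns, the \emph{avenues}, is packed with cars. Isolated vacancies, the \emph{holes}, travel backwards along it. The other cars, the \emph{tokens}, can cross an avenue only when a hole passes.
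\item The relative phases of neighboring trains of holes determine what happens where two lanes of tokens meet. Either nothing happens, or one chosen lane delays the other without being affected.
\item Each crossing token delays the hole that it uses, so the computation acts back on its schedule. We use codes of constant weight, in the spirit of conservative logic \cite{FT}, which make the total delay of each hole independent of the data.
\item A \emph{trap} lets the computation capture all the holes of one train at once, which jams the whole torus. This last step adapts the blocking paths of \cite{AHM}.
\end{itemize}

\paragraph{Our contributions} Fix any $\varepsilon>0$. All the following results hold for configurations in which at most a fraction $\varepsilon$ of the sites is occupied.
\begin{itemize}
\item The BML model is intrinsically universal (Theorem~\ref{thm:univ}).
\item Deciding whether a configuration of the torus ends in gridlock is \PSPACE-complete. The time needed to get there can be $2^{\Omega(N^2)}$ (Theorem~\ref{thm:gridlock}).
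\item Periods can be $2^{\Omega(N^2)}$. Predicting a site is \textbf{P}-complete or \PSPACE-complete, depending on whether time is given in unary or in binary. In the plane, it is undecidable whether a finite perturbation of a periodic flow dies out (Corollary~\ref{cor:univ}).
\end{itemize}

\paragraph{Organization of the paper} Section~\ref{sec:def} defines the model and the notion of simulation. Section~\ref{sec:lanes} builds circuits in an abstract model of lanes and tokens, and Section~\ref{sec:real} realizes that model by traffic. Section~\ref{sec:univ} proves universality and Section~\ref{sec:jam} treats gridlock. Section~\ref{sec:persp} lists some questions that remain open.

\section{Traffic configurations and simulations}\label{sec:def}

A \emph{configuration} is a map $\Z^2\to\{\cdot,\ec,\nc\}$. Time is counted in \emph{ticks}. At an odd tick, every $\ec$ whose eastern neighbor is empty just before the tick moves there. At an even tick, every $\nc$ whose northern neighbor is empty just before the tick moves there. An odd tick followed by an even tick is one \emph{step} of the cellular automaton $\B$. We identify configurations of the $N\times N$ torus with configurations of period $N$ in both directions. Such a configuration \emph{jams} if after some time no car moves.

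\begin{problem}[\textsc{Gridlock}]\
\begin{description}
\item[Input:] a configuration of the $N\times N$ torus, given site by site.
\item[Question:] does it jam?
\end{description}
\end{problem}

There are $3^{N^2}$ configurations. This number bounds all transients and periods, and direct simulation puts \textsc{Gridlock} in \PSPACE.

We use the usual injective notion of simulation \cite{DMOT,Ollinger}.

\begin{definition}
A two-dimensional cellular automaton $F$ \emph{simulates} another one $G$ if there are an injective map $\phi$ from the states of $G$ to rectangular blocks of states of $F$, all of one size, an integer $T\geq1$ and a translation $\sigma$ such that
\[F^T\circ\phi=\phi\circ\sigma\circ G .\]
Here $\phi$ is applied to configurations block by block. If $F$ simulates every $G$, it is \emph{intrinsically universal}.
\end{definition}

Call an automaton \emph{one-way} if its neighborhood is $\{(0,0),(1,0),(0,1)\}$. We recall a standard reduction.

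\begin{lemma}\label{lem:oneway}
Every two-dimensional cellular automaton is simulated by a one-way automaton with $1\times1$ blocks.
\end{lemma}
\begin{proof}
Let $G$ have radius $\rho\geq1$. Take as states the patterns of $G$ on the triangles $\{x,y\geq0,\ x+y\leq r\}$ for $0\leq r<4\rho$. The states of $G$ are those with $r=0$. From three neighboring patterns of size $r$, a site assembles the pattern of size $r+1$. When $r+1=4\rho$, it instead applies the rule of $G$ to the square $[0,2\rho]^2$ of that pattern. Then $4\rho$ steps perform one step of $G$ and a translation.
\end{proof}

\section{Lanes and gadgets}\label{sec:lanes}

This section involves no traffic. It describes how to compute with tokens that can only be delayed.

\subsection{Lane systems}

\begin{definition}\label{def:lanes}
A \emph{lane system} of period $K$ consists of a $K$-periodic set of northbound lines $x=i$, a $K$-periodic set of eastbound lines $y=j$ (with $i,j\in\Z$), and a $K$-periodic assignment of a type $\tO$, $\tH$ or $\tV$ to each diagonal $x-y=d$ (with $d\in\Z$). The lines are called \emph{lanes}. A crossing of two lanes has the type of its diagonal.

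In a \emph{run}, each lane is traversed from end to end by tokens. A token has an integer \emph{slot}, which changes only as follows.
\begin{itemize}
\item At a crossing of type $\tH$, the slot of a northbound token increases by $1$ if an eastbound token arrives there with the same slot.
\item At a crossing of type $\tV$, the slot of an eastbound token increases by $1$ if a northbound token arrives there with the same slot.
\end{itemize}
At every point of a lane, the slots of distinct tokens must differ by at least $2$.
\end{definition}

A \emph{bundle} is a set of parallel lanes with coordinates $p+s$, where $s$ ranges over a finite set $S\subset\Z$ of \emph{offsets}. Its \emph{span} is the strip between its extreme lanes. Positions along a bundle are measured by diagonals. The \emph{level} of a token in the lane of offset $s$ is its slot plus $3s$. The reason for this normalization is that tokens of equal level will later share a hole.

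Let two bundles be perpendicular, and call one the \emph{controller} and the other the \emph{target}. For $\delta\in\Z$, the crossings of lane $s$ of the controller with lane $s+\delta$ of the target all lie on one diagonal. Giving this diagonal the type that delays the target makes a \emph{gate} of shift $\delta$. A target token is then delayed exactly when its level exceeds by $3\delta$ the level of a token in the facing lane.

Every lane will carry one token of each \emph{wave} $m\in\Z$. A bundle has \emph{base} $\ell$ at some position if, for all $m$, each token of wave $m$ there has level $\ell+4m$ (it is \emph{on time}) or $\ell+4m+1$ (it is \emph{late}). The \emph{content} of a wave is the set of offsets of its late tokens. A \emph{clock} is a bundle that is never a target and whose contents are all empty.

\subsection{Balanced circuits}

We use four gadgets. Below, the controller has base $\ell$, offsets $S$ and content $X$, and the target has base $\ell'$, offsets $S'$ and content $X'$.
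\begin{description}
\item[Write.] If $\ell'=\ell+1+3\delta$, a gate of shift $\delta$ replaces $X'$ by $X'\cup((X+\delta)\cap S')$.
\item[Negate.] If $\ell'=\ell$, $S'=S$ and $X'=\emptyset$, a gate of shift $0$ replaces $X'$ by $S\setminus X$.
\item[Clear.] A gate of shift $0$ from a clock with offsets $S'$ and base $\ell'$ delays the tokens that are on time. The target then has base $\ell'+1$ and empty content.
\item[Postpone.] Two such clocks, of bases $\ell'+1$ and then $\ell'$, delay first the late tokens and then the others. The base increases by $1$ and the content is unchanged.
\end{description}
Comparing levels modulo $4$ shows that no other token is delayed and that distinct waves do not interact. The levels of consecutive waves in a lane always differ by at least $2$. Writing with shift $0$ on an empty bundle with the same offsets makes a \emph{copy}, which is perpendicular to the original.

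A \emph{circuit} is a finite list of bundles with write and negate gates, at most one for each pair of bundles, in which each controller precedes its target. Each bundle starts with base $0$, and starts empty unless it is an input. It meets its gates in the order in which its partners appear in the list. We make the conditions on the bases hold by treating the gates in lexicographic order of (target, controller) and inserting postponements just before each of them. After its last gate, a bundle is cleared and then postponed until its base is a multiple of $4$. It is then ready to be used again, with its waves renumbered.

A bundle \emph{encodes} a value $\alpha$ of a finite set $\Sigma$ if its content is $\{\kappa(\alpha)\}$, for an injective \emph{code} $\kappa:\Sigma\to\Z$. For each $\Sigma$ we fix a \emph{standard} code with image $\{0,\dots,|\Sigma|-1\}$. A circuit whose inputs encode values is \emph{balanced} if the size of every content, at every position, is independent of those values.

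\begin{lemma}\label{lem:circuit}
Every map between finite products of finite sets is computed by a balanced circuit whose inputs and outputs use the standard codes and have prescribed orientations.
\end{lemma}
\begin{proof}
Orientations are adjusted by copies, so we ignore them.

\emph{Table lookup.} Suppose that a bundle encodes $\alpha\in\Sigma$ with code $\kappa$. Let $S'$ be a finite set such that
\begin{equation}\label{eq:diff}
(S'-S')\cap(\kappa(\Sigma)-\kappa(\Sigma))=\{0\},
\end{equation}
and let $(Y_\alpha)_{\alpha\in\Sigma}$ be subsets of $S'$. We show how to write $Y_\alpha$ on a bundle with offsets $S'$. Put
\[D=\{y-\kappa(\alpha'):\alpha'\in\Sigma,\ y\in Y_{\alpha'}\}.\]
For each $\delta\in D$, make a copy of the given bundle and write it with shift $\delta$ on one auxiliary bundle with offsets $\kappa(\Sigma)+D$. Each of these gates adds exactly one element, and the final content is $\kappa(\alpha)+D$. By \eqref{eq:diff}, an element $\kappa(\alpha)+y-\kappa(\alpha')$ belongs to $S'$ only if $\alpha'=\alpha$. Hence $(\kappa(\alpha)+D)\cap S'=Y_\alpha$, and it remains to write the auxiliary bundle with shift $0$.

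\emph{Pairing.} Suppose that two bundles encode $\alpha\in\Sigma$ and $\alpha'\in\Sigma'$. Identify $\Sigma\times\Sigma'$ with a set $S'$ of integers spaced widely enough for \eqref{eq:diff} to hold for both codes. On an empty bundle with offsets $S'$, write the set of pairs whose first entry is not $\alpha$, and then the set of pairs whose second entry is not $\alpha'$. The content has size $|S'|-|\Sigma'|$ and then $|S'|-1$. Its negation encodes $(\alpha,\alpha')$.

Repeated pairing gives a bundle that encodes the tuple of all inputs, with a code as widely spaced as we wish. Then \eqref{eq:diff} holds when $S'$ is the image of the standard code of an output. One lookup with singletons $Y_\alpha$ produces each output.
\end{proof}

\subsection{Periodic networks of circuits}

Let $\Sigma$ be a finite alphabet with a blank symbol $\square$. Let $f:\Sigma^4\to\Sigma^4\times\{0,1\}$ map four blanks to four blanks and $0$. Its last output is called the \emph{alarm}. Given $J\geq0$, put
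\[(v_e,J_e)_{e=1,\dots,4}=\big((2,2),J\big),\ \big((2,2),J+1\big),\ \big((1,2),J\big),\ \big((2,1),J\big).\]
A \emph{history} assigns to each \emph{node} $(u,m)\in\Z^2\times\Z$ four inputs and their image under $f$, in such a way that output $e$ of $(u,m)$ is input $e$ of $(u+v_e,m+J_e)$.

\begin{proposition}\label{prop:layout}
For every such $f$ there is $J$ such that, for all large $K$, some lane system of period $K$ represents each history by a run with the following properties.
\begin{enumerate}
\item The lanes are grouped in bundles, and parallel bundles have disjoint spans. The total number $c$ of horizontal and vertical lanes per period is a multiple of $4$.
\item Node $(u,m)$ is evaluated in the square $K(u+(0,\frac1{50})^2)$ by tokens whose slots differ from $4m$ by a quantity bounded independently of $K$. Its four output symbols leave on horizontal bundles, which meet no further gate before the abscissa $K(u_1+\frac15)$. Its other bundles are cleared inside the square.
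\item For every bundle, diagonal and integer, the number of tokens of the bundle having that level on reaching that diagonal does not depend on the history.
\item The alarm $b$ is carried as the content $\{b\}$ of a vertical bundle with offsets $\{0,1\}$, the \emph{trigger}. While carrying it, the trigger crosses a horizontal clock with one lane, the \emph{guard}, on diagonals of type $\tO$. The guard's slots are those of the on-time tokens of lane $0$ of the trigger.
\end{enumerate}
The run of the all-blank history, called the \emph{blank run}, is invariant under translations by $K\Z^2$ and under adding $4$ to all slots.
\end{proposition}
\begin{proof}
Take a balanced circuit for $f$ with vertical inputs, horizontal output symbols and a vertical alarm. Give its bundles real coordinates in $(0,\frac1{50})$ that increase along the list, and repeat the picture with period $1$ in both directions.

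Write $v_e=(x_e,y_e)$. Copy output $e$ successively on six bundles, alternately vertical and horizontal, with coordinates close to
\[x_e/4,\quad y_e/4,\quad x_e/2,\quad y_e/2,\quad 3x_e/4,\quad 3y_e/4.\]
Postpone the last of them until its base is $4J_e-1$, which is possible for all $e$ if $J$ is large. Then write it on input $e$ of the circuit translated by $v_e$. That input has base $0$, so wave $m$ is written on wave $m+J_e$. These six bundles are cleared after use like all the others.

Place each clock close to the gate that it precedes or follows. Add the guard, and at most three unused one-lane clocks to make $c$ a multiple of $4$. Each use of a bundle, from its first gate to its last, has length less than $1$. Its uses by different translates therefore do not overlap.

So far the coordinates are subject only to open conditions. Choose them so that, modulo $1$, the abscissas of the vertical bundles are distinct, the ordinates of the horizontal bundles are distinct, and all differences between an abscissa and an ordinate are distinct. Put a bundle with coordinate $x$ and offsets $S$ on the lanes $\lfloor Kx\rfloor+S$, repeated with period $K$. For large $K$, parallel bundles have disjoint spans. Also, two pairs of bundles that are not translates of each other cross on disjoint sets of diagonals modulo $K$. We can thus give each gate its type without affecting any other crossing. All remaining diagonals get type $\tO$. Bases and offsets do not depend on $K$, which gives (2), and (3) holds because the circuit is balanced.
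\end{proof}

\section{Realizing lanes by traffic}\label{sec:real}

Fix a lane system given by Proposition~\ref{prop:layout}, with $K\geq19$ and $K\equiv3\pmod 8$, and define the integer $M$ by
\[3K=8M+1 .\]
Let $\beta$ be a large integer. In this section, $O(1)$ denotes a quantity bounded in terms of the lane system only, independently of $\beta$ and of the history. We associate with each run a \emph{timetable}, which gives the positions of all cars at all ticks. We then check that it obeys the BML rule.

\subsection{Avenues and holes}

The \emph{avenues} are the rows $y=Y_j=4\beta j$ and the columns $x=X_i$. Here $X_0=0$, and $X_i-X_{i-1}$ equals $5\beta$ if $i/2$ is the coordinate of lane $0$ of a trigger and $4\beta$ otherwise. This grid has periods
\[W_1=(8K+1)\beta,\qquad W_2=8K\beta .\]
A site on two avenues is a \emph{corner}. The \emph{cell} $(i,j)$ is the rectangle $[X_{i-1},X_i]\times[Y_{j-1},Y_j]$, and \emph{gap} $k$ is the set of cells with $i-j=k$. The top and left sides of the cells of gap $k$ form a path called \emph{staircase} $k$, which we orient towards the south-west. The right and bottom sides of these cells lie on staircase $k+1$.

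Vertical lane $i$ becomes the column $x=X_{2i}-1$, and horizontal lane $j$ becomes the row $y=Y_{2j}-1$. Guards are an exception: a guard $j$ becomes the row $y=Y_{2j-1}+1$. Tokens become cars on these roads, and crossing $(i,j)$ lies in cell $(2i,2j)$; see Figure~\ref{fig:cell}. A site where a lane meets an avenue is a \emph{door}. A cell where a guard meets lane $0$ of a trigger is a \emph{trap}. All cars stay on avenues and lanes, so their density in a period is at most $1/\beta$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,>=stealth]
\draw[gray!40,line width=6pt] (-1,0)--(6,0) (-1,4)--(6,4) (0,-1)--(0,5) (5,-1)--(5,5);
\draw[very thick,->,rounded corners=5pt] (5,5)--(5,4)--(0,4)--(0,0)--(-1,0);
\draw[very thick,dashed,->,rounded corners=5pt] (6,4)--(5,4)--(5,0)--(0,0)--(0,-1);
\draw[->] (-1,3.5)--(6,3.5) node[right] {horizontal lane};
\draw[->] (4.5,-1)--(4.5,5) node[above] {vertical lane};
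\draw[->,dotted,thick] (-1,.5)--(6,.5) node[right] {position of a guard};
\fill (4.5,3.5) circle (2.5pt) node[below left] {waiting site};
\node at (2,4.45) {staircase $k$};
\node at (2.3,-.45) {staircase $k+1$};
\end{tikzpicture}
\caption{A cell of gap $k$. Holes follow the two thick paths, against the direction of the cars.}
\label{fig:cell}
\end{figure}

The avenues are full, except for holes $(k,n)$, $n\in\Z$, that follow each other along staircase $k$. Let $\tau_{k,n}(z)$ be the tick at which an avenue car leaves the site $z$ and hole $(k,n)$ appears there. It is odd on horizontal sides and at corners reached from the east. It is even on vertical sides and at corners reached from the north. If $z'$ follows $z$ on the staircase, the car at $z'$ moves into $z$ at tick
\begin{equation}\label{eq:hole}
\tau_{k,n}(z')=\tau_{k,n}(z)+
\begin{cases}
1&\text{if $z$ is a corner,}\\
4&\text{if a token uses the hole at the door $z$,}\\
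2&\text{otherwise.}
\end{cases}
\end{equation}
A token that \emph{uses} the hole enters $z$ at tick $\tau_{k,n}(z)+1$ and leaves it at tick $\tau_{k,n}(z)+3$. We then say that it crosses the staircase with \emph{index} $n$.

Give gap $2d$ the type of diagonal $d$. Give gap $2d+1$ type $\tH$ if diagonal $d$ has type $\tO$, and type $\tO$ otherwise. We prescribe the indices as follows.
\begin{itemize}
\item A token that reaches the point $(i,j)$ of its lane with slot $a$ enters cell $(2i,2j)$ with index $a+i+2j$.
\item Across a cell, the index of an eastbound token grows by $0$ if the type is $\tO$ and by $1$ otherwise. The index of a northbound token grows by $1$. A token delayed in the sense of Definition~\ref{def:lanes} gains one more.
\end{itemize}
These prescriptions agree, because exactly one of the gaps $2d$ and $2d+1$ has type $\tO$. Two tokens have equal slots at a crossing exactly when they enter its cell with equal indices.

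Moving one lane further in a bundle, along a fixed diagonal, increases $i+2j$ by $3$. So for a given bundle and staircase, index and level differ by a constant. By Proposition~\ref{prop:layout}(3),
\begin{equation}\label{eq:balance}
\text{the number of tokens of a given bundle that use a given hole does not depend on the history.}
\end{equation}

\subsection{Phases}

Put
\[P=2(W_1+W_2)-4K+c/2,\qquad \lambda=\frac{P}{W_1+W_2}=2+O(1)/\beta .\]
The integer $P$ is even, and $P\geq32K\beta$ for large $\beta$. Define real \emph{phases} by $\theta_0=0$ and $\theta_{k+1}-\theta_k=\Delta_k$, where
\[\Delta_k=\begin{cases}
8\beta&\text{if gap $k$ has type $\tH$,}\\
-8\beta&\text{if gap $k$ has type $\tV$,}\\
20\beta&\text{if gap $k$ contains traps,}\\
\Delta^*&\text{for the other gaps of type $\tO$.}
\end{cases}\]
Among $2K$ consecutive gaps, $K-1$ fall in the last case. We choose $\Delta^*$ so that
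\begin{equation}\label{eq:theta}
\theta_{k+2K}-\theta_k=(K-1)P/2+\lambda W_1 .
\end{equation}
Then $|\Delta^*-P/2|\leq 2P/(K-1)$, and so $P/3\leq\Delta^*\leq2P/3$.

Translating a run by $(K,0)$ or by $(0,K)$, or adding $4$ to its slots, will correspond to the following maps on (staircase, index, site, tick):
\begin{align*}
g_1(k,n,z,t)&=(k+2K,\ n+K,\ z+(W_1,0),\ t+4MP),\\
g_2(k,n,z,t)&=(k-2K,\ n+2K,\ z+(0,W_2),\ t+4MP),\\
g_3(k,n,z,t)&=(k,\ n+4,\ z,\ t+4P).
\end{align*}
We will use the combination $g=g_1g_2g_3^{-2M}$, which is
\begin{equation}\label{eq:g}
g(k,n,z,t)=(k,\ n+1,\ z+(W_1,W_2),\ t).
\end{equation}

\begin{lemma}\label{lem:holes}
For every history one can choose times $\tau_{k,n}(z)$ of the required parities that satisfy \eqref{eq:hole} and have the following properties.
\begin{enumerate}
\item $\tau_{k,n}(x,y)=nP+\theta_k-\lambda(x+y)+O(1)$.
\item The choice commutes with $g_1$, $g_2$ and $g_3$.
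\item $\tau_{k,n}(z)$ is the same as in the blank run, unless $z$ lies in the span of a bundle in which the set of lanes using $(k,n)$ differs from that of the blank run.
\item Let a guard token cross a trap in a wave with alarm $b$. The hole assigned to it at the right door appears there exactly $10\beta-2b$ ticks after the hole assigned to it at the left door appears at that door.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first the blank run. One period of a staircase has $W_1+W_2$ sites, including $4K$ corners and $c$ doors. At each door, the indices of the tokens form one class modulo $4$. Translation by $(W_1,W_2)$ adds $3K\equiv1$ to this class. So a hole is used at exactly one of any four consecutive translates of a door. By \eqref{eq:hole}, it travels four periods in exactly
\[8(W_1+W_2)-16K+2c=4P\]
ticks.

The group generated by $g_1,g_2,g_3$ has $2K$ orbits on holes, represented by $(k,0)$ for $0\leq k<2K$. For each representative, choose its time at one site with the right parity and within $1$ of the main term in (1). Extend it along the staircase by \eqref{eq:hole}, and to the other holes by the group. This is consistent. Indeed, the stabilizer of a hole is generated by $g^4g_3^{-1}$, which translates by $4(W_1,W_2)$ and subtracts $4P$ from the time, in agreement with the travel time above. Along four periods, a hole spends two ticks per site up to a total error $O(1)$, so (1) holds there. It then holds everywhere, because by \eqref{eq:theta} its main term commutes with $g_1,g_2,g_3$.

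A trap has width $5\beta$ and $\Delta_k=20\beta$, so the difference in (4) is $10\beta+O(1)$. It is even, and all passages of guard tokens through traps are equivalent under the group. We make it exactly $10\beta$ by adding an even constant $O(1)$ to the times of the orbit of holes that serves the right doors.

Now take any history. For each bundle, count its tokens that use $(k,n)$ strictly before $z$, and subtract the same count for the blank run. By \eqref{eq:balance}, this difference vanishes unless $z$ is in the span of the bundle. Add twice the sum of these differences to the blank time. This gives \eqref{eq:hole} and (1)--(3).

It remains to check (4). The guard itself behaves as in the blank run. Its left door lies in the span of no other bundle. Its right door lies in the span of the trigger and of no other bundle, after lane $1$ and before lane $0$ along the staircase. By Proposition~\ref{prop:layout}(4), the hole assigned to the guard token there is the one used by the on-time token of the trigger. That token is in lane $1$ if $b=0$, as in the blank run, and in lane $0$ if $b=1$. The correction is therefore $-2b$.
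\end{proof}

\subsection{Timetables}

We complete the timetable inside each cell. A token advances once every two ticks whenever the site ahead is free. It stops at the last site before its exit door and leaves with the hole assigned to it. The next proof checks avenues and cells separately, against a common record of what happens at the doors. This kind of verification is formalized in \cite{RWT} as glueing of pseudo-orbits.

\begin{lemma}\label{lem:valid}
For large $\beta$, the timetable obeys the BML rule everywhere, except when a guard token is due to leave a trap in a wave with alarm $1$.
\end{lemma}
\begin{proof}
\emph{Avenues.} Consecutive holes of a staircase are $P+O(1)$ ticks apart. A corner is shared by two staircases $k$ and $k+1$, and $\Delta_k$ is at distance at least $8\beta$ from $P\Z$. By Lemma~\ref{lem:holes}(1), their holes visit the corner alternately, at least $8\beta-O(1)$ ticks apart.

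A hole coming from the north removes a $\nc$ from the corner at an even tick. The next tick is odd, so the $\ec$ to the west moves in, and the hole turns west. That $\ec$ stays until the next hole, which comes from the east, removes it at an odd tick. The $\nc$ to the south then moves in, and the hole turns south. Thus every hole finds the right kind of car in each corner and follows its staircase. Away from corners, \eqref{eq:hole} is what the rule prescribes, provided that a token is waiting at a door exactly when it is assigned to the passing hole, and that the site beyond the door is free. All other avenue cars are blocked.

\emph{Cells.} Take a cell of gap $k$, with north-east corner $(X,Y)$ and width $w\in\{4\beta,5\beta\}$. Write $\Delta=\Delta_k$ and count time from $nP+\theta_k-\lambda(X+Y)$. We give times up to $O(1)$, and first ignore guards. Holes of index $n+r$ reach the top, left, right and bottom doors at the times
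\[rP,\qquad rP+2w,\qquad rP+\Delta,\qquad rP+\Delta+8\beta\]
respectively. The two lanes share only the \emph{waiting site} $(X-1,Y-1)$, which is the last site before both exit doors. An eastbound token that enters with index $n$ gets there at time $4w$. A northbound one gets there at time $\Delta+16\beta$.

Suppose that each token leaves with the first hole that reaches its exit door while it is on the waiting site. The following table gives the interval during which a token of index $n$ occupies that site, and its exit index. ``Both'' means that a token enters with index $n$ in each of the two lanes.
\[
\begin{array}{l|ll|ll}
&\multicolumn{2}{c|}{\text{eastbound}}&\multicolumn{2}{c}{\text{northbound}}\\\hline
\tO&[4w,\ \Delta]&n&[\Delta+16\beta,\ P]&n+1\\
\tH,\text{ alone}&[4w,\ P+8\beta]&n+1&[24\beta,\ P]&n+1\\
\tH,\text{ both}&[4w,\ P+8\beta]&n+1&[P+8\beta,\ 2P]&n+2\\
\tV,\text{ alone}&[4w,\ P-8\beta]&n+1&[8\beta,\ P]&n+1\\
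\tV,\text{ both}&[P,\ 2P-8\beta]&n+2&[8\beta,\ P]&n+1
\end{array}
\]
In the first line, $\Delta\geq4w+4\beta$ outside traps, because the traps are the only wide cells of their gap. In the lines marked ``both'', the token that comes second waits one site behind until the other has left.

Tokens of different indices do not meet. In a line marked ``both'', no token has index $n+1$, since slots in a lane differ by at least $2$, and those of index $n+2$ arrive after time $2P$. In the other lines, the site is free before a token of index $n+1$ can arrive. All these comparisons have a margin of at least $4\beta$, so the errors $O(1)$ do not affect them. The exit indices are exactly the prescribed ones.

\emph{Guards.} A guard token behaves like an eastbound token alone in its cell, with all times increased by $8\beta$. It meets vertical lanes only in cells of type $\tO$, at the site just before its exit door, which it occupies during $[4w+8\beta,\Delta+8\beta]$. Northbound tokens pass that site at the times $rP+\Delta+8\beta$, so only a token using the same hole could be concerned. If this hole reaches the guard's door at tick $t$, the guard token leaves the site at tick $t+1$. By \eqref{eq:hole}, the northbound token enters it at tick $t+8$. There is no conflict.

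Finally, consider a trap, and let the guard token's hole appear at the left door at tick $t'$. The token reaches the site before the right door at tick $t'+10\beta-1$. If the alarm is $0$, then by Lemma~\ref{lem:holes}(4) its next hole appears at tick $t'+10\beta$, and the token uses it as prescribed.
\end{proof}

The proof is local. It uses Definition~\ref{def:lanes} only for the tokens present in the cell at the time considered.

We also record where tokens are at a given time. By the choice of the $\Delta_k$, the phase $\theta_{2d}$ differs from $d\,\theta_{2K}/K$ by at most an absolute constant times $P$. Lemma~\ref{lem:holes}(1) and \eqref{eq:theta} then show that, for large $\beta$, a token with slot $a$ is in cell $(2i,2j)$ only at ticks $t$ such that
\begin{equation}\label{eq:when}
\Big|\frac{t}{4P}-\frac a4-\frac{M(i+j)}{K}\Big|\leq C_0,
\end{equation}
where $C_0$ is an absolute constant.

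\section{Universality and its consequences}\label{sec:univ}

\begin{theorem}\label{thm:univ}
The BML model is intrinsically universal. For every $\varepsilon>0$, the blocks of each simulation can be chosen with density of cars at most $\varepsilon$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:oneway}, it suffices to simulate a one-way automaton $G$, with states $Q$ and local rule $\gamma$. Take $\Sigma=\{\square\}\cup Q\cup Q^2$. Let the alarm be always $0$, and let the output symbols of $f(a_1,a_2,a_3,a_4)$ be
\[\begin{cases}
(q',\square,q',q')\text{ with }q'=\gamma(a_1,a_2)&\text{if }a_1\in Q\text{ and }a_2\in Q^2,\\
(a_1,(a_3,a_4),\square,\square)&\text{otherwise, if }a_3,a_4\in Q,\\
(a_1,a_2,\square,\square)&\text{in the remaining cases.}
\end{cases}\]
Apply Proposition~\ref{prop:layout} with a large $K\equiv3\pmod8$, and then Section~\ref{sec:real} with a large $\beta\geq1/\varepsilon$. Note that $f$ does not depend on $M$.

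\emph{Histories.} Define the \emph{date} of node $(u,m)$ as $m+M(u_1+u_2)$. With $R=4M+J$, the four links advance the date by $R$, $R+1$, $R-M$ and $R-M$. Given $q\in Q^{\Z^2}$, let all nodes of negative date be blank. Force the node of date $0$ at $u$ to output $(q(u),\square,q(u),q(u))$, and let the later nodes obey $f$.

The value $q(u)$ is passed along link $1$. After $M+1$ links it reaches $u+(M+1)(2,2)$, at date
\[L=(M+1)R.\]
At date $R-M$, the node at $u+(2,2)$ receives $q(u+(1,0))$ and $q(u+(0,1))$ on links $3$ and $4$. This pair is passed along link $2$. After $r$ such links the date is $R-M+r(R+1)\equiv r-M\pmod R$. For $1\leq r\leq M$ this is a multiple of $R$ only when $r=M$. So the pair meets no value on link $1$ before date $L$, and then it meets $q(u)$. The outputs at date $L$ are therefore those at date $0$ with $q$ replaced by $\sigma G(q)$, where $\sigma$ is the translation by $(M+1)(2,2)$. No other non-blank symbol is still in transit, and the process repeats.

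Forcing the outputs of date $0$ violates Definition~\ref{def:lanes} only at the gates that write them. It preserves \eqref{eq:balance}, so the holes and their times are defined as before.

\emph{Blocks.} By \eqref{eq:when}, the tokens working for a node of date $s$ at $u$ pass the point $K(u+(\xi,\eta))$ of the lane system at ticks $t$ with
\[t/(4P)=s+M(\xi+\eta)+O(1).\]
Here $O(1)$ is independent of $K$ as well as $\beta$. Let $t_0=4P\lfloor M/8\rfloor$. At tick $t_0$, the tokens of date $0$ have $\xi+\eta=\frac18+O(1)/M$. For large $K$, Proposition~\ref{prop:layout}(2) shows that the evaluation of these nodes is over. Their outputs lie on the horizontal output bundles, with $\frac1{10}<\xi<\frac15$ and $0<\eta<\frac1{50}$. The next non-blank nodes have date at least $3M$ and have not started.

By Lemma~\ref{lem:holes}(3), the configuration after tick $t_0$ thus differs from that of the blank run only in these output tokens and in the holes passing next to them. The differences caused by $q(u)$ lie inside the block
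\[(u_1W_1,u_2W_2)+[0,W_1)\times[0,W_2).\]
The maps $g_1g_3^{-M}$ and $g_2g_3^{-M}$ are translations by one block at equal time. So the configuration is $\phi(q)$ for a single map $\phi$ from $Q$ to $W_1\times W_2$ blocks.

The map $\phi$ is injective. Two distinct states give some output token that is late for one and on time for the other. The two timetables of this token differ by a delay of $P$ ticks, up to an error bounded independently of $\beta$. By the table in Lemma~\ref{lem:valid}, it stays on no site of this stretch for more than $P-4\beta$ ticks. Its two positions are therefore different.

All forced outputs are written before $t_0$. By Lemma~\ref{lem:valid}, the timetable from $t_0$ on is the orbit of $\phi(q)$. At tick $t_0+4PL$ the same description applies to the nodes of date $L$, since the bundles that carried earlier symbols have been cleared. Using $g_3^L$, we obtain $\B^{T}\circ\phi=\phi\circ\sigma\circ G$ with $T=2PL$.
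\end{proof}

A configuration of $G$ of period $n$ in both directions is mapped by $\phi$ to a configuration of the torus of side $N=W_1W_2\,n$. We will use automata that run a fixed Turing machine in an $n\times n$ array with marked borders. The tape winds through the $n^2$ sites, and the array is repeated periodically.

\begin{corollary}\label{cor:univ}
For every $\varepsilon>0$, the following hold for configurations of density at most $\varepsilon$.
\begin{enumerate}
\item There is $C$ such that, for all large multiples $N$ of $C$, the $N\times N$ torus has a periodic orbit of length at least $2^{(N/C)^2}$.
\item Deciding whether a given site of a configuration of the torus has a given state after $t$ steps is \textbf{P}-complete for $t$ in unary and \PSPACE-complete for $t$ in binary.
\item There is a doubly periodic configuration $x_0$ of the plane for which the following is undecidable: given $x$ that differs from $x_0$ at finitely many sites, is $\B^t(x)=\B^t(x_0)$ for some $t$?
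\end{enumerate}
\end{corollary}
\begin{proof}
For (1), simulate a machine that forever increments its tape modulo $2^{n^2}$. Since $\phi$ is injective and the borders are marked, distinct tape contents give distinct configurations.

For (2), the upper bounds follow by direct simulation. For hardness, take a machine for a complete problem that eventually leaves a corner of the array in one of two fixed states, according to its answer. Ask about a site where the blocks of these two states differ, at a sufficiently large multiple of $T$, taking the translation $\sigma$ into account.

For (3), take an automaton with a quiescent state that runs a universal machine and erases everything if the machine halts. Let $x_0$ be the image of the quiescent configuration, and use the injectivity of $\phi$ again.
\end{proof}

\section{The complexity of gridlock}\label{sec:jam}

Universality alone says nothing about \textsc{Gridlock}, because the holes keep moving even if the simulated automaton stops. This is the purpose of the traps. Let $G$ be one-way with a distinguished \emph{firing} state. Modify $f$ in the proof of Theorem~\ref{thm:univ} so that the alarm is $1$ exactly when the first case applies and $q'$ is the firing state. Let $\phi$ and $T$ be obtained as before.

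\begin{lemma}\label{lem:trap}
Let $q$ be a doubly periodic configuration of $G$.
\begin{enumerate}
\item If the firing state occurs in no $G^r(q)$ with $r\geq1$, then $\phi(q)$ does not jam.
\item Suppose that $r\geq1$ is the first step at which the firing state occurs, and that it then occurs at every site. Then $\phi(q)$ jams, and it takes at least $(r-1)T$ steps to do so.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:valid}, the orbit follows the timetable until the first alarm reaches a trap, and holes keep moving until then. This proves (1) and the bound on the time in (2).

In case (2), the first alarms are raised by all the nodes of date $rL$. By Lemma~\ref{lem:holes}, they reach all the traps at the same tick. Take coordinates in which the south-east corner of a trap is $(0,0)$, and let $t-1$ be the tick at which the guard token reaches $(-1,1)$. By Lemma~\ref{lem:holes}(4), its hole appears at $(0,1)$ at tick $t-2$, which is too early for it. The token of lane $0$ of the trigger is assigned to the same hole and is already waiting at $(-1,-1)$. The square $[-2,0]\times[-1,1]$ evolves as follows, each picture being taken after the tick shown:
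\[
\underset{t-2}{\boxed{\begin{matrix}\ec&\cdot&\cdot\\ \ec&\ec&\nc\\ \cdot&\nc&\nc\end{matrix}}}\quad
\underset{t-1}{\boxed{\begin{matrix}\cdot&\ec&\cdot\\ \ec&\ec&\nc\\ \cdot&\nc&\nc\end{matrix}}}\quad
\underset{t}{\boxed{\begin{matrix}\cdot&\ec&\nc\\ \ec&\ec&\cdot\\ \cdot&\nc&\nc\end{matrix}}}\quad
\underset{t+1}{\boxed{\begin{matrix}\cdot&\ec&\nc\\ \ec&\cdot&\ec\\ \cdot&\nc&\nc\end{matrix}}}\quad
\underset{t+2}{\boxed{\begin{matrix}\cdot&\ec&\nc\\ \ec&\nc&\ec\\ \cdot&\cdot&\nc\end{matrix}}}
\]
Away from the traps, the configuration after tick $t+2$ is still that of the timetable.

Consider the staircase through $(0,0)$. By \eqref{eq:g}, the holes caught in its successive traps have consecutive indices. So \emph{all} its holes are caught. Let $\Pi$ be the path that follows this staircase towards the north-east, except that at each trap it goes through $(-1,0)$, $(-1,1)$, $(0,1)$ and avoids the corner. After tick $t+2$, every site of $\Pi$ other than a corner holds a car facing the next site of $\Pi$. We claim that none of these cars ever moves. The argument is the one used for blocking paths in \cite{AHM}.

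Suppose otherwise, and take one that moves at the earliest possible tick. It must enter a corner $z$. Say that it is a $\ec$, so that $\Pi$ turns north at $z$; the other case is symmetric. If $z$ holds a $\nc$ at any time from tick $t+2$ until this move, that car is blocked by the next car of $\Pi$, and the move is impossible. So, after tick $t+2$, the corner either holds a $\ec$ or has just been vacated by one. In both cases the site south of $z$ holds an avenue car $\nc$, because that site loses its car only in the few ticks after this car has entered $z$. This $\nc$ stays until $z$ is empty. Now $z$ is vacated at an odd tick, so the $\nc$ enters it at the following even tick, before any $\ec$ can. This is a contradiction.

Every row and every column of the torus contains a site of $\Pi$ other than a corner, hence a car that never moves again. So every car makes only finitely many further moves.
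\end{proof}

\begin{theorem}\label{thm:gridlock}
Let $\varepsilon>0$. \textsc{Gridlock} is \PSPACE-complete, even for configurations of density at most $\varepsilon$. Moreover, there is $C$ such that, for all large multiples $N$ of $C$, some configuration of the $N\times N$ torus of density at most $\varepsilon$ jams, but only after at least $2^{(N/C)^2}$ steps.
\end{theorem}
\begin{proof}
We use the firing squad theorem \cite{Waksman}. It gives a one-dimensional automaton which, started by a signal at one end of a quiescent segment of any length with marked ends, brings all its sites to a firing state simultaneously and for the first time. Apply it to the first row of an $n\times n$ array, and let that firing start a second copy, with separate states, in every column. This synchronizes the array.

Let $G$ run a Turing machine in the array and start this procedure if the machine accepts. Make $G$ one-way by Lemma~\ref{lem:oneway}. Its intermediate states are distinct from the original ones, so the firing state of the second copy still appears either never or first at all sites together. Take a linear-space machine for a \PSPACE-complete language. By Lemma~\ref{lem:trap}, the image under $\phi$ of the initial array jams if and only if the machine accepts. Since $\phi$ is a fixed substitution, this is a logarithmic-space reduction. Membership in \PSPACE{} was noted in Section~\ref{sec:def}.

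For the second statement, take a machine that counts from $0$ to $2^{n^2}-1$ and then accepts, and put $C=W_1W_2$.
\end{proof}

\section{Perspectives}\label{sec:persp}

The results above concern worst-case configurations. Several natural questions lie outside their reach.

\paragraph{Random configurations} We prove nothing about the conjecture that cars move forever in sparse random traffic in the plane \cite{AHM}, or about the typical lifetime of the disordered states of \cite{LD}. Theorem~\ref{thm:gridlock} shows only that a bound of the form $2^{o(N^2)}$ on the time to jam cannot hold for all configurations.

\paragraph{Free flow} Our configurations contain saturated roads and never reach free flow. Deciding whether a configuration eventually moves without any blocking is in \PSPACE, and we do not know whether it is hard. A reduction would need a schedule that can dismantle itself.

\paragraph{High density} The cells of our construction are almost empty. It would be interesting to know whether \textsc{Gridlock} remains \PSPACE-complete at densities close to $1$, where almost all configurations jam.

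\end{document}
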